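# The state complexity of cyclic shift

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the worst-case number of states of a deterministic finite automaton (DFA) for the cyclic shift of an $n$-state DFA language, a problem going back to Maslov (1970). For every $n\ge3$ we give an extremal DFA and describe the minimal DFA of its cyclic shift explicitly. We obtain an asymptotic equivalent for its size, which is $n!\,2^{n^2}n^{2\log_2 n-O(1)}$. The previous upper and lower bounds are both off by exponential factors. Twelve letters suffice to attain the maximum, and for $n\ge5$ eleven do not. Two letters already give $2^{n^2+n\log_2n-O(n)}$ states.

## 1. Introduction

The *cyclic shift* of a language $L$ is
$$\operatorname{Sh}(L)=\{vu : uv\in L\}.$$
Let $\operatorname{sc}(n)$ be the largest number of states of the minimal DFA for $\operatorname{Sh}(L)$, over all alphabets and all $L$ accepted by an $n$-state DFA. All DFAs are complete, maps act on the right, and logarithms are binary.

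### Previous results

Maslov [7] proved
$$\operatorname{sc}(n)\le (n2^n-2^{n-1})^n$$
and gave a lower bound over a growing alphabet. Jirásková and Okhotin [6] proved
$$\operatorname{sc}(n)\ge (n-1)!\,2^{(n-1)(n-2)}$$
using four letters. For two and three letters they obtained $2^{\Theta(n^2)}$.

To my knowledge these are the best previous general bounds; see the survey [5]. Caron et al. [2] name cyclic shift as an operation for which a tight bound is missing. After division by $n!\,2^{n^2}$, the lower bound is $4\cdot8^{-n}/n$ and the upper bound is $e^{n-o(n)}$.

### New results

Fix an $n$-element set $Q$ and distinct $s,f\in Q$. A *configuration* is a pair $(t,C)$, where $t:Q\to Q$ is a map and $C=(C_p)_{p\in Q}$ is a family of subsets of $Q$, called *columns*. It is *proper* if no column equals $Q$.

Put $K_p=\{q:qt=p\}$. The nonempty sets $K_p$ form the partition $\ker t$. A state $p$ with $K_p=\emptyset$ is a *hole*, and the number $d$ of holes is the *defect*.

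A configuration is **valid** if the following hold.

- **(V1)** $f\in C_{st}$ and $K_f\subseteq C_s$.
- **(V2)** If $d=0$, then $K_p\cap C_p=\emptyset$ for all $p$.
- **(V3)** If $d\ge1$, there are an ordering $e_1,\dots,e_d$ of the holes and partitions $\pi_0,\dots,\pi_d$ of $Q$ such that each $C_{e_i}$ is a union of blocks of $\pi_i$. Here $\pi_0$ consists of singletons, $\pi_d=\ker t$, and $\pi_i$ arises from $\pi_{i-1}$ by merging two blocks.

Configurations $(t,C)$ and $(t',C)$ are **twins** if there are states $q$ and $p\ne p'$, and a map $z:Q\to Q$ with image $Q\setminus\{q\}$ and $pz=p'z$, such that

- $C_r=Q\setminus\{rz\}$ for every $r$;
- $qt=p$, $qt'=p'$, and $t,t'$ agree outside $q$.

Define
$$S(n)=1+\#\{\text{proper valid configurations}\}-\#\{\text{unordered pairs of valid twins}\}.$$

**Theorem 1.** For every $n\ge3$, $\operatorname{sc}(n)=S(n)$. The maximum is attained over twelve letters. For $n\ge5$ it is not attained over fewer letters.

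Call a square $0/1$ matrix *triangularizable* if independent permutations of its rows and columns make it strictly lower triangular. Let $T_d$ count the triangularizable $d\times d$ matrices, with $T_0=1$, and put
$$\Phi(x)=\sum_{d\ge0}\frac{T_d\,x^d}{d!^2\,2^{d^2}}.$$

**Theorem 2.** As $n\to\infty$,
$$\operatorname{sc}(n)=\Bigl(\tfrac14+O\bigl(\tfrac{\log^2n}{n}\bigr)\Bigr)\,n!\,2^{n^2}\,\Phi\Bigl(\tbinom n2\Bigr).$$
There is a constant $\beta\in[3,7]$ such that
$$\operatorname{sc}(n)=n!\,2^{n^2}\,n^{2\log n-\beta+o(1)}.$$

**Theorem 3.** For every $n\ge5$ there is a binary $n$-state DFA, both of whose letters are permutations, whose cyclic shift needs at least $(n-2)!\,2^{(n-3)(n-4)}$ states. Hence the state complexity of cyclic shift is $2^{n^2+n\log n-O(n)}$ over every alphabet with at least two letters.

The exact value $S(n)$ is a combinatorial count rather than a closed formula. Section 8 shows that testing validity is NP-complete, so (V3) has no polynomial-time replacement unless P = NP.

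### Method

We follow the approach that Brzozowski, Jirásková, Liu, Rajasekaran and Szykuła [1] used for the shuffle. One takes a letter for every transformation, views the states of the subset automaton as Boolean matrices, and finds invariants of the reachable matrices. One then tries to reach every matrix satisfying the invariants by permutations and merges. The use of such full alphabets was later formalized in [2, 3]. For cyclic shift the main new ingredient is the invariant (V3), which records the order in which states were merged.

## 2. The configuration automaton

Let a DFA with state set $Q$, initial state $s$ and final set $F$ accept $L$. Write $t_w$ for the map $q\mapsto qw$. The configuration of a word $w$ is $c(w)=(t_w,C(w))$, where
$$C_p(w)=\{q:\ w=vu\text{ for some }v,u\text{ with }qv\in F\text{ and }su=p\}.$$
This is the standard construction for cyclic shift, written in matrix form. We have $w\in\operatorname{Sh}(L)$ if and only if $p\in C_p(w)$ for some $p$.

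A factorization of $wx$ cuts either $w$ or $x$. Therefore
$$C_p(wx)=\bigcup_{r:\,rx=p}C_r(w)\ \cup\ \{q:qw\in C_p(x)\},\tag{1}$$
and
$$wx\in\operatorname{Sh}(L)\iff \exists r\ \bigl(rx\in C_r(w)\ \text{ or }\ rw\in C_r(x)\bigr).\tag{2}$$

By (1), $c(wx)$ depends only on $c(w)$ and $c(x)$. So the configurations of words are the reachable states of a DFA for $\operatorname{Sh}(L)$. Two of them are *equivalent* if they accept the same words.

Write $c\approx c'$ if the valid configurations $c,c'$ are equal, are twins, or are both improper.

A configuration has at most one twin, since $C$ determines $z$, $q$ and $\{p,p'\}$. Twins are proper. An improper valid configuration exists: take $t$ constant with value $f$, $C_s=Q$, $C_f=\{f\}$, and all other columns empty. Hence $\approx$ is an equivalence relation with exactly $S(n)$ classes.

In a configuration that has a twin, $q$ lies in every column. Thus (V2) implies that a valid configuration of defect $0$ is proper and has no twin. It forms a class by itself.

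For a permutation $t$, condition (V2) leaves $n^2-n$ matrix entries free. Condition (V1) prescribes two of them, and these coincide exactly when $t$ fixes $s$ and $f$. The number of valid configurations of defect $0$ is therefore
$$P(n)=\bigl(n!+(n-2)!\bigr)\,2^{n^2-n-2}<S(n).\tag{3}$$

## 3. The upper bound

In this section the DFA is arbitrary and $n\ge3$.

**Lemma 4.** Every $c(w)$ satisfies (V3).

*Proof.* Let $t_w$ have defect $d\ge1$. The kernels of the prefixes of $w$ form a chain of partitions. Refine it to a chain $\pi_0,\dots,\pi_d$ as in (V3). A prefix of defect $j$ then has kernel $\pi_j$.

For a hole $e$ of $t_w$, let $\lambda(e)$ be the least defect of $t_v$ over the factorizations $w=vu$ with $e\in Qu$. Taking $u$ empty shows that $\lambda(e)$ is defined.

The column $C_e(w)$ is the union of the sets $\{q:qv\in F\}$ over the factorizations with $su=e$. Each such $v$ has defect at least $\lambda(e)$. Hence $C_e(w)$ is a union of blocks of $\pi_{\lambda(e)}$.

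We claim that at most $j$ holes satisfy $\lambda(e)\le j$. Let $v$ be the longest prefix of defect at most $j$, and write $w=vu$. The image of any longer suffix is contained in $Qu$, so every such hole lies in $Qu$. It does not lie in $(Qv)u=Qw$. Hence it lies in $(Q\setminus Qv)u$, a set of size at most $j$. This proves the claim.

Order the holes by nondecreasing $\lambda$. The claim gives $\lambda(e_i)\ge i$, so $C_{e_i}(w)$ is a union of blocks of $\pi_i$. ∎

**Lemma 5.** A reachable improper configuration accepts every word. Reachable twins are equivalent.

*Proof.* The first assertion follows from (2).

Let $(t,C)$ and $(t',C)$ be reachable twins, with $z,q,p,p'$ as in the definition, and let $x$ be a word. If $t_x\ne z$, then $rx\in C_r$ for some $r$, and both configurations accept $x$.

If $t_x=z$, then $q$ is the only hole of $t_x$. By Lemma 4, $C_q(x)$ is a union of blocks of $\ker z$. So it contains $p$ if and only if it contains $p'$. Since $t$ and $t'$ agree outside $q$, formula (2) gives the same answer for both configurations. ∎

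**Proposition 6.** $\operatorname{sc}(n)\le S(n)$.

*Proof.* If $F=\emptyset$, one state suffices.

If $F=\{s\}$, every reachable configuration has $C_p\subseteq K_p$ for all $p$. It is determined by $t$ and by the set $\bigcup_pC_p$, which contains $s$. There are thus at most $n^n2^{n-1}$ reachable configurations. This is less than $P(n)$: for $n=3$ we have $108<112$, and for $n\ge4$ we use $n\le2^{n-2}$.

Otherwise, name the states so that $f\in F\setminus\{s\}$. The two trivial factorizations of a word show that every reachable configuration satisfies
$$F\subseteq C_{st}\qquad\text{and}\qquad \{q:qt\in F\}\subseteq C_s.\tag{4}$$
So (V1) holds, and (V3) holds by Lemma 4. We now define an injection $\varphi$ from reachable to valid configurations that preserves $t$.

*Positive defect.* The configuration is valid, and $\varphi$ leaves it unchanged.

*Defect $0$ and $s\notin F$.* Suppose $q\in C_{qw}(w)$. Then $w=vu$ with $qv\in F$ and $su=qvu$. As $t_u$ is a permutation, $s=qv\in F$, a contradiction. So (V2) holds, and $\varphi$ again leaves the configuration unchanged.

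*Defect $0$ and $s\in F$.* Let $\varphi$ replace each $C_p$ by $C_p\setminus K_p$. The result satisfies (V2), and it still satisfies (V1) because $s\ne f$.

To see that this last operation is injective, suppose $C_p\ne\emptyset$. Some factorization $w=vu$ has $su=p$. Then $C_p$ contains the distinct states $st_v^{-1}$ and $ft_v^{-1}$, and the first of these is the unique element of $K_p$. Thus $C_p$ is empty if $C_p\setminus K_p$ is empty, and equals $(C_p\setminus K_p)\cup K_p$ otherwise.

Finally, suppose $\varphi(c)\approx\varphi(c')$. If either has defect $0$, then $c=c'$. Otherwise $c\approx c'$, and Lemma 5 shows that they are equivalent. So there are at most $S(n)$ pairwise inequivalent reachable configurations. ∎

## 4. An extremal automaton

Let $Q=\{s,f,1,\dots,n-2\}$ and $F=\{f\}$. Let $H$ be the group of permutations fixing both $s$ and $f$. The DFA $W_n$ has the following letters. Unmentioned states are fixed, and for $n=3$ the letters involving state $2$ are omitted.

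- Two generators of $H$: $(1\ 2)$ and the cycle on $1,\dots,n-2$.
- Six permutations: $(s\ f)$, $(s\ 1)$, $(f\ 1)$, $(s\ f\ 1)$, $(f\ s\ 1)$ and $(s\ 1)(f\ 2)$.
- Four maps of defect one: $[f\mapsto s]$, $[f\mapsto1]$, $[s\mapsto1,\ f\mapsto s]$ and $[2\mapsto1,\ f\mapsto2]$.

Think of state $p$ as carrying a *token* with *label* $K_p$ and *content* $C_p$. By (1), a letter $a$ acts as follows.

1. The token on $p$ moves to $pa$. Tokens that meet are merged by uniting their labels and their contents.
2. Each state outside $Qa$ receives an *empty token*, with empty label and content.
3. The label of the token now on $f$ is added to the content of the token now on $s$.

Since $K_f\subseteq C_s$ always holds, letters in $H$ only move tokens. We use three further operations.

**Copy.** *The label of any token can be added to the content of any other token, with no other change to labels or contents.*

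The orbits of $H$ on ordered pairs of distinct states are represented by
$$(s,f),\ (f,s),\ (1,f),\ (s,1),\ (1,s),\ (f,1),\ (1,2).$$
Use $H$ to move the receiving token and the sending token to one of these pairs. In the first case nothing more is needed. The six listed permutations send the other six pairs, respectively, to $(s,f)$.

**Place.** *The tokens can be put in any prescribed arrangement. The only side effect is to copy the label that ends on $f$ into the content that ends on $s$.*

Perform that copy, and then use $H$.

**Merge.** *Any two tokens can be merged, creating one empty token, with no other change to labels or contents.*

Use $H$ to move them to one of $\{s,f\}$, $\{f,1\}$, $\{s,1\}$, $\{1,2\}$, and apply the corresponding letter of defect one. The new empty token is on $f$, so nothing is copied.

**Lemma 7.** Every valid configuration is reachable for $W_n$.

*Proof.* Let $(t,C)$ be the target. In this proof $K_p$ and $C_p$ always refer to the target. Initially the labels are the singletons. The token labelled $\{s\}$ has content $\{f\}\subseteq C_{st}$, and the other contents are empty.

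*Step 1.* For every $p$ and every $q\in C_p$ with $K_p\setminus\{q\}\ne\emptyset$, choose $r\in K_p\setminus\{q\}$. Copy the label $\{q\}$ into the token labelled $\{r\}$.

If $t$ is a permutation, (V2) shows that this handles every entry of every column, and we go to Step 4. Otherwise take $e_i$ and $\pi_i$ from (V3). Outside the hole columns, the only entries not yet handled are those with $q\in C_p$ and $K_p=\{q\}$.

*Step 2.* Merge the two tokens whose labels are joined in $\pi_1$. This creates an empty token. For each remaining entry $q$ as above, copy $\{q\}$ into the empty token and merge that token with the one labelled $\{q\}$. This writes the entry and creates a fresh empty token.

*Step 3.* The nonempty labels are now the blocks of $\pi_1$. Copy blocks into the empty token until its content is $C_{e_1}$, and set it aside. For $i=2,\dots,d$, perform the merge leading from $\pi_{i-1}$ to $\pi_i$. Fill the new empty token with $C_{e_i}$ in the same way, and set it aside. Condition (V3) is exactly what makes this possible.

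*Step 4.* The tokens are now the pairs $(K_p,C_p)$, $p\in Q$, in some arrangement. Place them on their target states. The side effect changes nothing, because $K_f\subseteq C_s$. ∎

**Lemma 8.** If valid configurations $c,c'$ are equivalent for $W_n$, then $c\approx c'$.

*Proof.* We may use every map $a:Q\to Q$ as a letter. Indeed, the configuration of such a letter is valid by the proof of Proposition 6. By Lemma 7, some word over the alphabet of $W_n$ has the same configuration. By (1), that word acts in the same way.

From a valid configuration $(t,C)$, the letter $a$ is accepted exactly when $ra\in C_r$ for some $r$, or $sta=f$. The second case is included in the first, since $f\in C_{st}$. So the set of rejected letters is the Cartesian product
$$\prod_{r\in Q}Z_r,\qquad\text{where } Z_r=Q\setminus C_r.$$
This product is nonempty exactly for proper configurations, and then it determines $C$. Consequently:

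$(*)$ *A valid configuration equivalent to a proper valid one has the same columns.*

It remains to consider equivalent proper configurations $(t,C)$ and $(t',C)$ with $p=qt\ne qt'=p'$ for some $q$.

*First, $q$ lies in no $Z_r$.* Suppose $q\in Z_r$. By symmetry between $t$ and $t'$, assume $r\ne p$. Apply a permutation $a$ with $ra=s$ and $pa=f$. Column $s$ then contains $q$ in the first successor but not in the second. The other columns are old columns, so the second successor is proper. This contradicts $(*)$.

*Second, $Z_i\cap Z_j=\emptyset$ whenever $i\ne j$ and $\{i,j\}\ne\{p,p'\}$.* Suppose not, so that $C_i\cup C_j\ne Q$. Apply a map $a$ with image $Q\setminus\{s\}$ that identifies only $i$ and $j$ and has $pa=f$. Then $p'a\ne f$. Again column $s$ contains $q$ only in the first successor, and the second successor is proper. This contradicts $(*)$.

Thus the $n-1$ sets $Z_r$ with $r\ne p'$ are disjoint nonempty subsets of $Q\setminus\{q\}$. They must be its singletons. The same holds for the sets $Z_r$ with $r\ne p$. Hence $Z_r=\{rz\}$ for a map $z$ with image $Q\setminus\{q\}$ and $pz=p'z$.

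Only $q$ lies in no $Z_r$. By the first claim, $t$ and $t'$ therefore differ only at $q$. The configurations are twins. ∎

Proposition 6 and Lemmas 7 and 8 prove $\operatorname{sc}(n)=S(n)$, with witness $W_n$. The states of the minimal DFA for its cyclic shift are the classes of $\approx$.

## 5. Twelve letters are necessary

We first record a description that is also used in Section 7. Suppose $F=\{f\}$ with $f\ne s$, and $t_w$ is a permutation. Define the set of *arcs*
$$A(w)=\{(st_v^{-1},\,ft_v^{-1}) : v\text{ is a prefix of }w\}.$$
It records the pairs of tokens that have simultaneously occupied $s$ and $f$, and it has no loops. By the definition of $C(w)$,
$$j\in C_{iw}(w)\iff(i,j)\in A(w).\tag{5}$$

Now let $n\ge5$, and suppose a DFA attains $S(n)$. By the proof of Proposition 6, it has a final state $f\ne s$, and the image of $\varphi$ meets every class of $\approx$. A proper valid configuration with an empty column forms a class by itself.

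Consider the configuration with $t$ constant with value $s$, $C_s=\{f\}$, and all other columns empty. It is valid and has positive defect, so it must be reachable. By (4), $F=\{f\}$. Hence $\varphi$ is the identity, and every proper valid configuration with an empty column is reachable.

**Two letters in $H$.** For $h\in H$, consider the configuration with $t=h$, $C_s=\{f\}$, and all other columns empty. By (5), a word reaching it has only the arc $(s,f)$. All its prefixes, and hence all its letters, act as elements of $H$. So the letters lying in $H$ generate $H$. Since $n\ge5$, this group is not cyclic, and there are at least two such letters.

**Six other permutations.** Let $(i,j)\ne(s,f)$ be a pair of distinct states. Choose a permutation $t$ with $it=s$ and $jt=f$. Consider the valid configuration whose only entries are $f\in C_{st}$ and $j\in C_s$.

A word reaching it has exactly the arcs $(s,f)$ and $(i,j)$. If $a$ is its first letter outside $H$, then $(sa^{-1},fa^{-1})$ lies in the $H$-orbit of $(i,j)$. There are six such orbits, so six permutation letters outside $H$ are needed.

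**Four non-permutations.** Let $B$ be a two-element set of states. Choose $t$ with image $Q\setminus\{f\}$ that identifies the elements of $B$. Consider the valid configuration whose only entry is $f\in C_{st}$.

Write a word reaching it as $vau$, where $a$ is the first non-permutation. Then $a$ identifies exactly the pair $Bv$.

The factorization $v\cdot au$ puts $ft_v^{-1}$ into column $sau$. Hence $fv=f$ and $sau=st$. The second equality says that $st_v^{-1}$ and $s$ lie in the same block of $\ker t$. It follows that
$$Bv\cap\{s,f\}=B\cap\{s,f\}.$$
All four values of this intersection occur as $B$ varies, so four such letters are needed.

The total is $2+6+4=12$, which completes the proof of Theorem 1. ∎

## 6. Asymptotics

### Reformulating (V3)

A set *splits* an edge if it contains exactly one endpoint. Given a chain as in (V3), choose an edge $\epsilon_i$ between the two blocks merged at step $i$. These edges form a forest on $Q$ whose components are the blocks of $\ker t$. Conversely, every ordering of the edges of such a forest gives a chain. A set is a union of blocks of $\pi_i$ exactly when it splits none of $\epsilon_1,\dots,\epsilon_i$.

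For such a forest $G$, define the $d\times d$ *cut matrix* as follows. Its rows are the holes, its columns are the edges, and entry $(e,\epsilon)$ is $1$ when $C_e$ splits $\epsilon$. Then:

> (V3) holds if and only if the cut matrix is triangularizable for some forest whose components are the blocks of $\ker t$.

A forest with $d$ edges has $n-d$ components. So each prescribed set of split edges is realized by exactly $2^{n-d}$ subsets of $Q$. For fixed $(G,t)$, the number of families $C$ with triangularizable cut matrix is therefore
$$2^{n^2-d^2}\,T_d.\tag{6}$$

### The asymptotic equivalent

Put $N=\binom n2$ and $\phi_d=T_dN^d/(d!^2\,2^{d^2})$. Let $V_d$ count the proper valid configurations of defect $d\ge1$.

There are at most $N^d/d!$ forests with $d$ edges. There are $n!/d!$ maps with a given kernel of $n-d$ blocks. So the number of pairs $(G,t)$ is at most
$$B_d=n!\,N^d/d!^2,$$
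and (6) gives
$$V_d\le n!\,2^{n^2}\phi_d.\tag{7}$$

Let $1\le d\le D=\lceil6\log n\rceil$. Call $(G,t)$ *generic* if $G$ is a matching, $s$ is not a hole, $|K_f|=1$, and $st\ne s$.

The number of matchings with $d$ edges is
$$\frac1{d!}\prod_{i=0}^{d-1}\binom{n-2i}2=\frac{N^d}{d!}\bigl(1-O(d^2/n)\bigr).$$
For a fixed matching and a uniformly chosen $t$ with that kernel, the other three conditions fail with probabilities $d/n$, $2d/n$ and $1/n$. Thus there are $B_d(1-O(d^2/n))$ generic pairs and $O(B_d\,d^2/n)$ other pairs.

In a generic pair, $t$ determines $G$. Condition (V1) prescribes one entry in each of two distinct columns, neither of which is a hole column. So exactly a quarter of the families counted in (6) satisfy (V1).

Given the cut matrix and these two entries, each column is uniformly distributed over at least $2^{n-d}$ sets. So the improper configurations form a fraction at most $n2^{d-n}$. Bounding the contribution of the non-generic pairs by (6), we obtain, uniformly for $1\le d\le D$,
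$$V_d=\Bigl(\tfrac14+O\bigl(\tfrac{\log^2n}n\bigr)\Bigr)\,n!\,2^{n^2}\phi_d.$$

Clearly $T_d\le d!^2\,2^{\binom d2}$. For $d>D$ this gives $\phi_d\le(N2^{-d/2})^d\le n^{-d}$. By (7), these defects contribute $O(n!\,2^{n^2})$ in total. The same bound holds for defect $0$ by (3), and for the twin pairs, of which there are at most $n^{2n}$.

Since $\Phi(N)\ge\phi_1=N/2$, all these terms are absorbed in the relative error. This proves the first formula of Theorem 2.

### The growth of $\Phi$

Put $u_d=T_d/(d!^2\,2^{\binom d2})\le1$, so that
$$\Phi(x)=\sum_{d\ge0}u_d\,x^d\,2^{-d(d+1)/2}.$$

A triangularizable matrix of order $i+j$ can be specified by a choice of $i$ rows and $i$ columns, two triangularizable diagonal blocks, and one arbitrary $j\times i$ block. Hence
$$T_{i+j}\le\binom{i+j}i^2\,2^{ij}\,T_iT_j,\qquad\text{that is,}\qquad u_{i+j}\le u_iu_j.$$

For a lower bound, consider strictly lower triangular matrices with ones throughout the first two subdiagonals. There are at least $2^{\binom d2-2d}$ of them.

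From a row and column permutation of such a matrix we can recover both permutations. Row $1$ is the only zero row. After deleting rows $1,\dots,i$ and columns $1,\dots,i-1$, row $i+1$ is the only row with exactly one $1$, and this entry identifies column $i$. Column $d$ is the one left at the end. Hence $u_d\ge4^{-d}$.

By Fekete's lemma, $\gamma=\lim u_d^{1/d}=\inf_{d\ge1}u_d^{1/d}$ exists and lies in $[1/4,1]$. For every $\eta>0$ we have $\gamma^d\le u_d=O((\gamma+\eta)^d)$.

For fixed $c>0$, put $y=\log(cN)-\frac12$. Completing the square gives
$$\sum_{d\ge0}(cN)^d\,2^{-d(d+1)/2}=2^{y^2/2}\sum_{d\ge0}2^{-(d-y)^2/2}=\Theta\bigl(n^{2\log n+2\log c-3}\bigr).$$
Apply this with $c=\gamma$ and $c=\gamma+\eta$, and let $\eta\to0$. We get $\Phi(N)=n^{2\log n-\beta+o(1)}$ with $\beta=3-2\log\gamma\in[3,7]$. This proves Theorem 2. ∎

## 7. Two letters

Let $m=n-2\ge3$, $X=\{1,\dots,m\}$, $Q=X\cup\{s,f\}$ and $F=\{f\}$. The two letters are the cycles
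$$a=(1\ 2\ \cdots\ m),\qquad b=(2\ f\ s).$$
By (5),
$$w\in\operatorname{Sh}(L)\iff(i,iw)\in A(w)\text{ for some }i\in Q.\tag{8}$$

Put $I(w)=A(w)\cap X^2$. If $t_w$ preserves $X$, then
$$I(wx)=I(w)\cup\{(i,j)\in X^2:(iw,jw)\in I(x)\}.\tag{9}$$

Write $\bar a=a^{m-1}$, and consider the words
$$\mu=b\,a\,b\,b\,\bar a\,b,\qquad\tau=b\,b\,a\,b\,\bar a\,b\,b.$$
Name each token by its starting state. The tokens on the states $(s,f,2)$ evolve as follows:
$$\mu:\ (s,f,2)\xrightarrow{b}(f,2,s)\xrightarrow{a}(f,2,1)\xrightarrow{b}(2,1,f)\xrightarrow{b}(1,f,2)\xrightarrow{\bar a}(1,f,s)\xrightarrow{b}(f,s,1),$$
$$\tau:\ (s,f,2)\xrightarrow{b}(f,2,s)\xrightarrow{b}(2,s,f)\xrightarrow{a}(2,s,1)\xrightarrow{b}(s,1,2)\xrightarrow{\bar a}(s,1,f)\xrightarrow{b}(1,f,s)\xrightarrow{b}(f,s,1).$$
Tokens $3,\dots,m$ are never moved by $b$, and they return to their starting states. So both words induce $(1\ 2)(s\ f)$. Reading off the first two coordinates gives
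$$I(\mu)=\{(2,1)\},\qquad I(\tau)=\emptyset.$$

Let $\Gamma$ be the group of even permutations of $Q$ that preserve $X$. Restriction to $X$ is an isomorphism from $\Gamma$ onto the symmetric group of $X$.

The words $a^i\tau a^{m-i}$, $0\le i<m$, have $I=\emptyset$. Their permutations include every $(j\ \ j{+}1)(s\ f)$, and these generate $\Gamma$. By (9), every $g\in\Gamma$ is therefore induced by a word $\sigma_g$ with $I(\sigma_g)=\emptyset$.

Given distinct $i,j\in X$, choose $g\in\Gamma$ with $ig=2$ and $jg=1$. The word $\sigma_g\,\mu\,\tau\,\sigma_{g^{-1}}$ induces the identity and has $I=\{(i,j)\}$. By concatenation, for every $g\in\Gamma$ and every loopless $E\subseteq X^2$ there is a word $w(g,E)$ that induces $g$ and has $I=E$.

Consider these words for all $g\in\Gamma$ and all loopless $E\subseteq(X\setminus\{m\})^2$. There are $m!\,2^{(m-1)(m-2)}$ choices. We distinguish any two of them, $w(g,E)$ and $w(g',E')$, using (8) and (9).

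**Case $g\ne g'$.** Append $w(g^{-1},E_0)$, where $E_0$ consists of all ordered pairs of distinct elements of $X$. The first resulting word induces the identity, so it is rejected. The second moves some element of $X$ and has $I=E_0$, so it is accepted.

**Case $g=g'$.** Without loss of generality, take $(i,j)\in E\setminus E'$. Let $h=(i\ j\ m)\in\Gamma$ and append $\sigma_{g^{-1}h}$. Both resulting words induce $h$, and their sets $I$ are $E$ and $E'$. The first is accepted. The second is rejected, since $E'$ contains none of $(i,j)$, $(j,m)$, $(m,i)$.

This proves the lower bound of Theorem 3. The matching upper estimate follows from Theorem 2. ∎

## 8. Validity is NP-complete

Fertin, Rusu and Vialette [4] proved that it is NP-complete to decide whether a square $0/1$ matrix can be made triangular, with unrestricted diagonal, by independent row and column permutations.

**Proposition 9.** Deciding whether a given configuration is valid, equivalently whether it is reachable for $W_n$, is NP-complete.

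*Proof.* The ordering and the chain in (V3) form a polynomial-size certificate.

For hardness, take a square $0/1$ matrix $M$. Add a zero row on top and a zero column on the right, obtaining a $d\times d$ matrix $M'$. If $M$ can be made lower triangular, then $M'$ is triangularizable.

Conversely, in a strictly lower triangular arrangement of $M'$, the first row and last column are zero. By exchanging equal rows and equal columns, we may assume they are the added ones. Deleting them leaves a lower triangular arrangement of $M$.

Take $n=2d+2$ and a map $t$ fixing $s$ and $f$, whose kernel consists of $\{s\}$, $\{f\}$ and $d$ pairs. The only forest with these components is a matching. Choose the hole columns so that the cut matrix is $M'$. Put $C_s=\{f\}$ and leave the other columns empty. By Section 6, this configuration is valid exactly when $M'$ is triangularizable. ∎

The numerical value of $\beta$, and the exact maxima over alphabets of two to eleven letters, are not determined here.
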